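# Improved Rounding for Weighted Two-Edge-Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard relaxation of the weighted 2-Edge-Connected Spanning Subgraph problem (2-ECSS) is the cut LP. Every fractional solution can be rounded with a loss of a factor 2, and it is open whether a smaller constant is possible. Fu, Klein and Koh recently obtained a smaller factor for solutions whose entries stay below 3/4.

We extend this to solutions whose entries stay below any constant smaller than 1. If all entries are at most $u\in[2/3,1)$, we round with factor $2-2\left(\frac{1-u}{u}\right)^2$, for arbitrary nonnegative costs. We also show that half-integral solutions can be rounded with factor $41/21$ in the Steiner version of the problem, where only prescribed pairs need two edge-disjoint paths. Both algorithms are deterministic and use each edge at most once. We do not resolve the general question.

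## 1 Introduction

A network that must survive the failure of one link needs two edge-disjoint paths between its nodes. In the weighted 2-ECSS problem we are given a graph $G=(V,E)$ with costs $c\ge 0$. We look for a cheapest $F\subseteq E$ such that $(V,F)$ is 2-edge-connected (2EC). Each edge can be bought only once. The feasible region of the *cut LP* is

$$P(G)=\{x\in[0,1]^E:\ x(\delta(S))\ge 2\ \text{ for all }\emptyset\ne S\subsetneq V\},$$

and we write $c(x)=\sum_e c_ex_e$.

For unit costs, Garg, Grandoni and Jabal Ameli [GGJ22] broke the long-standing approximation barrier of $4/3$. They named the factor 2 for the weighted problem as a major open question. This factor is achieved by Khuller and Vishkin [KV94] and by Jain [J01], in both cases relative to the cut LP. The integrality gap of the LP is known only to lie between $3/2$ [CKKK08] and 2.

Our goal was to show that this gap is below 2. We fall short of that goal, and prove it for two classes of fractional solutions. The first class consists of the solutions that do not nearly saturate any edge.

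**Theorem 1.** *Let $2/3\le u<1$, and let $x\in P(G)$ satisfy $x_e\le u$ for all $e\in E$. In polynomial time one can compute a 2EC spanning subgraph of cost at most*
$$\left(2-2\Big(\frac{1-u}{u}\Big)^2\right)c(x).$$

The best previous bound of this kind is the factor $\frac1{2-2u}$ of Fu, Klein and Koh [FKK26, Corollary 3.4], which is below 2 only for $u<3/4$. The two bounds equal $3/2$ at $u=2/3$, and ours is strictly smaller for every larger $u$. At $u=3/4$ it gives $16/9$ instead of 2.

The second class allows saturated edges, but no small positive entries. Here we can treat a more general problem. In *Steiner 2-edge-connectivity* we are given a set $D$ of node pairs, and each pair must be joined by two edge-disjoint paths. Call a node set $S$ *separating* if it contains exactly one node of some pair in $D$. The cut LP asks for $x\in[0,1]^E$ with $x(\delta(S))\ge2$ for every separating $S$.

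**Theorem 2.** *Let $x$ be feasible for the cut LP of Steiner 2-edge-connectivity, with all nonzero entries at least $\alpha>0$. In polynomial time one can compute a feasible edge set of cost at most*
$$\max\Big\{\frac32,\ \frac{41}{42\alpha}\Big\}\,c(x).$$
*In particular, half-integral solutions can be rounded with factor $41/21$.*

To our knowledge, nothing better than Jain's factor 2 was known for half-integral solutions of the Steiner problem without edge duplication. Section 2 presents the two algorithms and derives the theorems from four lemmas, which are proved in the appendices.

### 1.1 Related Work

When the zero-cost edges form a spanning tree, 2-ECSS becomes the Weighted Tree Augmentation problem. Alimi, Byrka and Mömke [ABM26] recently bounded the integrality gap of its cut LP by $1.86$. For half-integral solutions of that LP, Cheriyan, Jordán and Ravi [CJR99] had shown a bound of $4/3$.

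For half-integral solutions of the spanning problem 2-ECSS, de Azevedo obtained a factor of $5/3$, as reported in [AM26]. In that special case his bound is better than Theorem 2.

Other results restrict the costs. Alimi and Mömke [AM26] give a $3/2$-approximation relative to the cut LP for Matching Augmentation. Hommelsheim and Kollenberg [HK26] obtain the factor $2-\frac1{5M+3}$ when all costs lie in $[1,M]$.

If edges may be duplicated, the algorithm of Christofides gives a factor of $3/2$ relative to the LP [W80]. The closest work to ours is [FKK26], which shows how to remove the duplicated edges from such a solution. One of the two algorithms behind Theorem 1 is theirs.

## 2 Overview of our Approach

For Theorem 1, set $\varepsilon=1-u\in(0,1/3]$. Let $T$ be a minimum spanning tree of $G$, and write
$$C=c(x),\qquad M=c(T).$$
We run two algorithms and keep the cheaper solution. The first one profits when $M$ is well below $C$, and the second one profits when $M$ is close to $C$.

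### 2.1 Case of a Cheap Spanning Tree: Overview

The first algorithm buys the edges with large LP value. It then solves the directed relaxation of Khuller and Vishkin [KV94] on the remaining edges.

Consider a cut that contains exactly one bought edge. This edge contributed at most $1-\varepsilon$ to the cut in $x$, but now contributes 1. So the other entries can be divided by $1+\varepsilon$ without violating the cut.

This scaling does violate cuts that contain no bought edge. We repair all of them at once by adding a small multiple of $T$, oriented away from the root. The scaling saves on *both* directions of every edge, while the repair pays for only *one* direction of the edges of $T$. This gives the following lemma (proof in Appendix A).

**Lemma 1.** *In polynomial time one can compute a 2EC spanning subgraph of cost at most*
$$2C-\frac{2\varepsilon}{1+\varepsilon}\,(C-M).$$

### 2.2 Case of an Expensive Spanning Tree: Overview

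The second algorithm is that of [FKK26]. It adds a parity correction to $T$. Whenever the correction repeats a tree edge $e$, the second copy is replaced by the cheapest other edge in the fundamental cut of $e$.

The total price of the replacements can be bounded in terms of $C-M$. Indeed, $x$ dominates a distribution over spanning trees that omits each edge with probability at least $\varepsilon$. Omitting an edge with no cheap replacement makes the tree expensive. We adapt the analysis of [FKK26] to points of $P(G)$ and obtain the next lemma (proof in Appendix B).

**Lemma 2.** *In polynomial time one can compute a 2EC spanning subgraph of cost at most*
$$\frac32\,C+\frac{1-3\varepsilon}{2\varepsilon}\,(C-M).$$

*Proof of Theorem 1.* Let $a=\frac{2\varepsilon}{1+\varepsilon}>0$ and $b=\frac{1-3\varepsilon}{2\varepsilon}\ge0$. Then
$$a+b=\frac{4\varepsilon^2+(1-3\varepsilon)(1+\varepsilon)}{2\varepsilon(1+\varepsilon)}=\frac{(1-\varepsilon)^2}{2\varepsilon(1+\varepsilon)}.$$
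Average the bounds of Lemmas 1 and 2 with weights $\frac b{a+b}$ and $\frac a{a+b}$, respectively. The terms in $C-M$ cancel, so the cheaper solution costs at most
$$\Big(2-\frac{a}{2(a+b)}\Big)C=\Big(2-\frac{2\varepsilon^2}{(1-\varepsilon)^2}\Big)C.$$
Substituting $\varepsilon=1-u$ gives the claim. ∎

### 2.3 The Steiner Problem: Overview

Let $x$ be as in Theorem 2. Deleting the edges with $x_e=0$ keeps $x$ feasible, and so does deleting the bridges of the remaining graph. To see the latter, note that each pair in $D$ is joined by a flow of value 2 with capacities $x\le 1$. The pair therefore lies in a single 2EC component, and after removing cycles the flow uses no bridge.

Hence we may assume that $G$ is bridgeless and $x_e\ge\alpha$ for all $e$. Split the edges into
$$U=\{e: x_e\ge 2/3\}\qquad\text{and}\qquad H=E\setminus U.$$

We keep all of $U$ and discard a constant fraction of the cost of $H$. The main obstacle is a separating cut made of one edge of $U$ and two edges of $H$, since at most one of those two can be discarded. A nowhere-zero flow gives a set of candidates that respects all such cuts (proof in Appendix C).

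**Lemma 3.** *In polynomial time one can compute $R\subseteq H$ with $c(R)\ge c(H)/7$ such that every cut of $G$ with exactly three edges contains at most one edge of $R$.*

Deleting all of $R$ may still violate larger cuts. These have so many edges in $R$ that two applications of Jain's theorem repair them without buying back all of $R$ (proof in Appendix C).

**Lemma 4.** *Given $R$ as in Lemma 3, in polynomial time one can compute $R'\subseteq R$ with $c(R')\ge c(R)/6$ such that $E\setminus R'$ is feasible.*

*Proof of Theorem 2.* Return $E\setminus R'$. By Lemmas 3 and 4, $c(R')\ge c(H)/42$. The cost of the solution is therefore at most
$$c(U)+\frac{41}{42}\,c(H)\ \le\ \frac32\sum_{e\in U}c_ex_e+\frac{41}{42\alpha}\sum_{e\in H}c_ex_e .$$
The claim follows. ∎

## A Case of a Cheap Spanning Tree

In this appendix we prove Lemma 1. We use the following classical fact, see [S03, Chapter 53].

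**Fact 1.** *Let $(V,A)$ be a digraph with root $r$. The polytope*
$$\{z\in[0,1]^A:\ z(\delta^{in}(S))\ge2\ \text{ for all }\emptyset\neq S\subseteq V\setminus\{r\}\}$$
*is integral. If it is nonempty, an optimal integral point for any linear objective can be found in polynomial time.*

*Proof of Lemma 1.* Let
$$B=\Big\{e\in E: x_e\ge\frac{1+\varepsilon}2\Big\}.$$
Fix a root $r$ and replace every edge $e$ by two opposite arcs. Give these arcs cost 0 if $e\in B$, and cost $c_e$ otherwise. Compute a cheapest integral point of the polytope in Fact 1, and let $F$ consist of $B$ and the edges underlying the selected arcs.

Every set $S$ avoiding $r$ is entered by two selected arcs. These come from distinct edges, since two opposite arcs cannot enter the same set. Hence $(V,F)$ is 2EC.

To bound the cost, we exhibit a point $z$ of the polytope. Let $\vec T$ be $T$ oriented away from $r$, and let $\theta=\frac{2\varepsilon}{1+\varepsilon}$. For an arc $f$ arising from the edge $e$, set
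$$
z_f=\begin{cases}
1 & \text{if } e\in B,\\[2pt]
\frac{x_e}{1+\varepsilon}+\theta & \text{if } e\notin B\text{ and } f\in\vec T,\\[2pt]
\frac{x_e}{1+\varepsilon} & \text{otherwise.}
\end{cases}
$$
For $e\notin B$ we have $\frac{x_e}{1+\varepsilon}<\frac12$. Moreover $\theta\le\frac12$, because $\varepsilon\le\frac13$. Thus $z\le1$.

Now take a nonempty $S\subseteq V\setminus\{r\}$. Each edge of $\delta(S)$ gives exactly one arc entering $S$. We distinguish three cases.

**(1)** $|\delta(S)\cap B|\ge2$. The arcs of $B$ alone contribute at least 2.

**(2)** $|\delta(S)\cap B|=1$. The edge of $B$ has $x$-value at most $1-\varepsilon$, so $x(\delta(S)\setminus B)\ge1+\varepsilon$. Hence $z(\delta^{in}(S))\ge1+\frac{1+\varepsilon}{1+\varepsilon}=2$.

**(3)** $\delta(S)\cap B=\emptyset$. Some arc of $\vec T$ enters $S$, and its edge is not in $B$. Hence $z(\delta^{in}(S))\ge\frac2{1+\varepsilon}+\theta=2$.

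So $z$ is feasible, and its cost is at most $\frac2{1+\varepsilon}\sum_{e\notin B}c_ex_e+\theta M$. By the definition of $B$, we also have $c(B)\le\frac2{1+\varepsilon}\sum_{e\in B}c_ex_e$. Altogether
$$c(F)\le\frac{2}{1+\varepsilon}\,C+\theta M=2C-\theta\,(C-M).\qquad∎$$

## B Case of an Expensive Spanning Tree

In this appendix we prove Lemma 2. Recall that an *$O$-join* is an edge set whose odd-degree nodes are exactly the nodes of $O$. We need two standard facts.

**Fact 2** ([S03, Chapter 50]). *Suppose that $x\ge0$ and, for every partition $\mathcal P$ of $V$, the edges between distinct parts have total $x$-value at least $|\mathcal P|-1$. Then $x$ dominates a convex combination of spanning trees.*

Every $x\in P(G)$ satisfies this condition: if $|\mathcal P|\ge 2$, summing the cut constraints of the parts gives a total of at least $|\mathcal P|$.

**Fact 3** ([EJ73]). *Let $|O|$ be even, and let $y\ge0$ satisfy $y(\delta(S))\ge1$ whenever $|S\cap O|$ is odd. For any costs $c'\ge0$, a cheapest $O$-join costs at most $c'(y)$ and can be found in polynomial time.*

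For $e\in T$, the *fundamental cut* of $e$ is the cut whose only tree edge is $e$. It contains another edge of $G$, since $P(G)\ne\emptyset$. Let $\phi(e)$ be a cheapest such edge, and set
$$p_e=c_{\phi(e)}-c_e .$$
As $T$ is a minimum spanning tree, $p_e\ge0$. The following claim is the analogue of [FKK26, Lemma 3.1].

**Claim 1.** $\sum_{e\in T}(1-x_e)\,p_e\le C-M$.

*Proof.* For $t\ge0$, let $G_t$ be the spanning subgraph formed by the edges of cost at most $t$, and let $m_t$ be its number of components. By the correctness of Kruskal's algorithm, $M=\int_0^\infty(m_t-1)\,dt$. Define
$$T_t=\{e\in T: c_e\le t<c_e+p_e\}.$$
Each $e\in T_t$ is the only edge of $G_t$ in its fundamental cut, so it is a bridge of $G_t$.

Let $T'$ be any spanning tree. Deleting $T_t\setminus T'$ from $G_t$ leaves $m_t+|T_t\setminus T'|$ components, and every edge of $T'$ with cost at most $t$ lies inside one of them. Therefore $T'$ has at least $m_t-1+|T_t\setminus T'|$ edges of cost more than $t$. Integrating over $t$ yields
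$$c(T')\ge M+\sum_{e\in T\setminus T'}p_e .$$

Now draw $T'$ from the distribution given by Fact 2. Then $\mathbb E[c(T')]\le C$ and $\Pr[e\notin T']\ge1-x_e$. Taking expectations proves the claim. ∎

*Proof of Lemma 2.* Let $O$ be the set of odd-degree nodes of $T$. Define $c'_e=c_e+p_e$ for $e\in T$, and $c'_e=c_e$ otherwise. Compute a cheapest $O$-join $J$ with respect to $c'$, and return
$$F=T\cup(J\setminus T)\cup\{\phi(e):e\in J\cap T\}.$$

To prove that $F$ is 2EC, it suffices to show that the fundamental cut $\delta(S)$ of each $e\in T$ contains a non-tree edge of $F$. This cut has exactly one tree edge, so $|S\cap O|$ is odd, and the cut contains an edge $f\in J$. If $f\ne e$, then $f$ is the required edge. If $f=e$, then $\phi(e)$ is.

By construction $c(F)\le M+c'(J)$. Fact 3 with $y=x/2$ gives
$$c'(J)\le\frac12\,C+\frac12\sum_{e\in T}x_ep_e .$$
Since $x_e\le1-\varepsilon$, we have $x_e\le\frac{1-\varepsilon}{\varepsilon}(1-x_e)$. Claim 1 then implies
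$$c(F)\le M+\frac12\,C+\frac{1-\varepsilon}{2\varepsilon}\,(C-M)=\frac32\,C+\frac{1-3\varepsilon}{2\varepsilon}\,(C-M).\qquad∎$$

## C The Steiner Problem

In this appendix we prove Lemmas 3 and 4. We rely on Jaeger's 8-flow theorem and on Jain's rounding theorem.

**Fact 4** ([Jae79]). *The edges of a bridgeless graph can be labelled by nonzero elements of $\mathbb Z_2^3$ so that the labels at every node sum to zero.*

Jaeger's proof reduces to packing spanning trees, so such a labelling can be found in polynomial time.

**Fact 5** ([J01]). *Let $k\ge1$ be an integer and $K\subseteq E$. Suppose that $y\in[0,1]^{E\setminus K}$ satisfies $|\delta(S)\cap K|+y(\delta(S)\setminus K)\ge k$ for every separating $S$. Then in polynomial time one can find $A\subseteq E\setminus K$ with $c(A)\le2c(y)$ such that every separating cut contains at least $k$ edges of $K\cup A$.*

*Proof of Lemma 3.* Take a labelling as in Fact 4. Summing over the nodes on one side of a cut shows that the labels on every cut sum to zero.

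Consider a cut with exactly three edges. If two of them had the same label, the third would have label zero, which is impossible. So the three labels are distinct.

The seven labels partition $H$ into seven classes. The most expensive class is the desired set $R$. ∎

*Proof of Lemma 4.* Recall that $x_e<2/3$ for $e\in H$, and $x_e\le1$ for $e\in U$. Feasibility of $x$ therefore gives two properties of any separating set $S$:

- **(a)** If $\delta(S)$ contains no edge of $U$, then it contains at least four edges of $H$.
- **(b)** If $\delta(S)$ contains exactly one edge of $U$, then it contains at least two edges of $H$.

We restore feasibility in two steps.

**Step 1.** Let $K=E\setminus R$. A separating cut with no edge of $K$ has no edge of $U$, so by (a) it has at least four edges of $R$. Hence $y\equiv1/4$ on $R$ satisfies the hypothesis of Fact 5 with $k=1$. We obtain $A_1\subseteq R$ with $c(A_1)\le c(R)/2$ such that $K_1=K\cup A_1$ meets every separating cut. Let $R_1=R\setminus A_1$.

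**Step 2.** Consider a separating cut with exactly one edge $e$ of $K_1$. We claim that it has at least three edges of $R_1$.

- If $e\in H$, the cut has no edge of $U$, and the claim follows from (a).
- If $e\in U$, the cut has at least two edges of $R_1$ by (b). If it had exactly two, it would be a three-edge cut with two edges of $R$, contradicting Lemma 3.

Hence $y\equiv1/3$ on $R_1$ satisfies the hypothesis of Fact 5 for $K_1$ with $k=2$. We obtain $A_2\subseteq R_1$ with $c(A_2)\le\frac23c(R_1)$ such that every separating cut contains at least two edges of $K_1\cup A_2$. By Menger's theorem, $K_1\cup A_2$ is feasible.

Finally, set $R'=R_1\setminus A_2$. Then $E\setminus R'=K_1\cup A_2$, and
$$c(R')\ge\frac{c(R_1)}3\ge\frac{c(R)}6.\qquad∎$$

## D The Remaining Case

Theorems 1 and 2 show that a sequence of points of $P(G)$ whose rounding loss tends to 2 must eventually have two features. Its largest entries must tend to 1, and it must have positive entries below $0.49$.

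Neither argument covers such points. When $x_e=1$, case (2) in Appendix A has no slack, and Claim 1 says nothing about $p_e$. The proof of Theorem 2 starts from the whole support of $x$, which is too expensive when many entries are small. Whether the integrality gap of the cut LP for weighted 2-ECSS is below 2 remains open.
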